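\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\need}{\operatorname{need}}
\newcommand{\quota}{\operatorname{quota}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}
\title{Dynamic Trees with Optimal Additive Error\\ and Constant Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a binary search tree on $n$ elements in which element $e_i$ has received $w_i$ of the $W$ accesses made so far. Golin, Iacono, Langerman, Munro and Nekrich showed how to keep every $e_i$ at depth $\min(\log(W/w_i),\log n)+O(f)$ with $O(\log^{(f)}n+f)$ time per update. In their structure the additive error grows as the updates get faster.

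We remove this trade-off and determine the best additive constant. Depth $\min(\log(W/w_i),\log n)+c$ can be maintained with constant worst-case update time if and only if $c>\log 6\approx 2.585$. More generally, depth $\min(\log(W/w_i)+a,\ \log n+b)$ can be maintained in constant time if and only if $2^{2-a}+2^{1-b}<1$. In the case of equality such trees exist, but some update must write $\Omega(\log n)$ nodes. In particular, constant time suffices for depth $\log(W/w_i)+2+\eps$, within $\eps$ of the best bound for static trees.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A search tree for a dictionary of $n$ elements needs about $\log n$ comparisons\footnote{Logarithms are to base $2$, and $\log^{(f)}$ is the $f$-fold iterated logarithm.} for some searches. It can do much better on average when a few elements receive most of the accesses. We study leaf-oriented trees, in which the cost of finding an element $e_i$ is the depth $d_i$ of its leaf. If $e_i$ is accessed $w_i$ times and $W=\sum_i w_i$, the average cost in a static tree is at least the entropy $\cH=\sum_i (w_i/W)\log(W/w_i)$. The classical construction of Gilbert and Moore~\cite{GM59} achieves $d_i\le\log(W/w_i)+2$ for all $i$, and the constant $2$ cannot be lowered.

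In the dynamic problem the counts $w_i$ change with every access, and new elements arrive. We would like the tree to be as good as a static one for the current counts, to have small height, and to need only constant time for restructuring. In this paper we determine exactly which additive errors are compatible with constant update time.

\paragraph*{Previous and Related Work.}
Splay trees~\cite{ST85} and biased search trees~\cite{BST85} approximate the entropy within a constant factor. Recent work on dynamic optimality, such as~\cite{IP26}, also measures cost up to multiplicative factors. An additive guarantee was obtained by Golin, Iacono, Langerman, Munro and Nekrich~\cite{GILMN18}. For every $f\ge1$ they maintain depth $\min(\log(W/w_i),\log n)+O(f)$ with worst-case update time $O(\log^{(f)}n+f)$. Thus a constant error comes with unbounded update time, and the smallest update time, $O(\log^* n)$, comes with error $O(\log^* n)$. We know of no later improvement of this result. Adaptive alphabetic codes with constant time per symbol are given in~\cite{GILMN18,Gagie21}, but a code need not be stored as a search tree.

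Without weights, Levcopoulos and Overmars~\cite{LO88} achieve height $O(\log n)$ with constant worst-case update time once the position of the update is known. Andersson et al.~\cite{AIKO90} achieve height $\ceil{(1+1/k)\log(n+1)}$ with a constant number of rotations per update. Fagerberg~\cite{Fag96,Fag99} proved that height $\ceil{\log(n+1)+\eps}$ costs $\Theta(1/\eps)$ \emph{amortized} work per update. We know of no earlier tree of height $\log n+O(1)$ with constant \emph{worst-case} update time, even without weights.

For static trees, the conflict between small height and small individual depths was studied by Evans and Kirkpatrick~\cite{EK04} and by Bose and Dou\"ieb~\cite{BD10}. The static construction in Section~\ref{sec:static} is a variant of these and of~\cite{GM59}.

\paragraph*{Notation.}
We call $w_i\ge 1$ the \emph{weight} of $e_i$. An \emph{access} adds one to a weight, and an \emph{insertion} creates an element of weight one. A \emph{decrement} subtracts one from a weight, and deletes the element if its weight becomes zero. Each operation is given the leaf at which the search for its key ended. As in~\cite{GILMN18}, the \emph{update time} does not include this search.

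The tree is stored explicitly, one \emph{record} per node. An internal record holds two child pointers and a test, $x\le e$ or $x<e$, where $e$ is an element that has been inserted. Every element has its own leaf, and further leaves may represent unsuccessful searches. The tree is \emph{$(a,b)$-bounded} if
\[
d_i\le\min\bigl(\log(W/w_i)+a,\ \log n+b\bigr)\qquad\text{for all } i .
\]
Our algorithms are deterministic. They run on a word RAM whose words hold $W$ and an address, and which allocates and releases uninitialized arrays in constant time. Hidden constants may depend on $a$ and $b$.

\paragraph*{Our Results.}
Let $a$ and $b$ be real constants, and put
\[
\kappa=2^{2-a}+2^{1-b}.
\]
If $\kappa<1$, we maintain an $(a,b)$-bounded tree under all three operations in $O(1)$ worst-case time and $O(n)$ space (Theorem~\ref{thm:main}). If $\kappa=1$, such trees always exist (Lemma~\ref{lem:static}), but maintaining one under accesses and insertions takes $\Omega(\log n)$ time in the worst case. If $\kappa>1$, there are weights for which no such tree exists. The last two statements are Theorem~\ref{thm:lower}.

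Three cases deserve mention. Taking $a=b$ shows that the bound $\min(\log(W/w_i),\log n)+c$ of~\cite{GILMN18} can be kept in constant time exactly when $c>\log 6$. Next, for any fixed $0<\eps<1$ we can take $a=2+\eps$ and $b=2+\log(1/\eps)$. The average cost of a sequence of accesses is then at most $\cH+2+\eps+o(1)$ as $W/n\to\infty$; see the Appendix. Finally, taking $b$ close to $1$ and $a$ large gives height $\ceil{\log n+\eps}$. For fixed $\eps$ this is a worst-case counterpart, for leaf-oriented trees, of Fagerberg's amortized bound. One limiting case is left open: we do not know whether $a=2$ can be maintained in constant time when the height is not restricted at all.

We take from~\cite{GILMN18} the idea of representing a weight by a run of pseudo-leaves, and the division into a macro-tree and mini-trees. The main new ingredient is in Section~\ref{sec:moves}. It is a labeling of an almost full list that needs only a constant number of subtree moves per insertion in the worst case. In Section~\ref{sec:faster} we reduce the time for choosing these moves to a constant. Section~\ref{sec:dynamic} applies the result to weighted trees, and Section~\ref{sec:lower} contains the lower bounds.

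\section{Preliminaries}
\label{sec:prelim}
We work with a list of \emph{items}. Some items are \emph{marked} and carry keys, which increase along the list. An \emph{$H$-labeling} is a strictly increasing map from the list to $\{0,\ldots,2^H-1\}$. The \emph{trie} of a labeling is the compressed binary trie of the $H$-bit labels of the marked items. Each internal node tests whether $x$ is at most the largest key in its left subtree. A search for $x$ therefore ends at the first marked item whose key is at least $x$, if there is one. Unmarked items do not appear in the trie; they only keep labels apart.

\begin{fact}
\label{fact:depth}
The trie has height at most $H$. If a marked item is at distance at least $r\ge 0$ in the list from every other marked item, then its depth is at most $H+1-\log(r+1)$.
\end{fact}
\begin{proof}
If two labels differ by at least $r$ and share $p$ leading bits, then $2^{H-p}\ge r+1$. The proper ancestors of a leaf correspond to distinct prefixes of its label, each of which is shared with another marked item. These prefixes have lengths between $0$ and $H-\log(r+1)$, and less than $H$.
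\end{proof}

A \emph{cell} of length $2^t$ is a set of labels $\{k2^t,\ldots,(k+1)2^t-1\}$. A \emph{move} translates the contents of a cell to an empty cell of the same length. It is allowed only if no label between the two cells is in use, so it preserves the order.

\begin{fact}
\label{fact:move}
A move changes $O(1)$ records of the trie. So does adding an item with an unused label, and marking or unmarking an item. The changes can be found in $O(H)$ time.
\end{fact}
\begin{proof}
The marked items of a cell, if any, are the leaves of one subtree. A move detaches this subtree, splices out its parent, and attaches it below a new node. Every internal node separates a pair of consecutive leaves, and this pair determines its test. Only the two pairs at the ends of the subtree can pass to different nodes. Adding or removing a single leaf is similar. If we store for every edge the bits that it skips, all the nodes involved are found by $O(1)$ descents.
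\end{proof}

We also use the zeroing game of Dietz and Sleator~\cite[Theorem 5]{DS87}; see also~\cite{LO88}.

\begin{fact}
\label{fact:zero}
Let $M$ variables start at zero. Suppose that we alternately add nonnegative amounts of total at most $R$ to them and reset a largest variable to zero. Then no variable ever exceeds $R(\ln M+2)$.
\end{fact}

\section{Warm-Up: Static Trees}
\label{sec:static}
We first turn weights into a list. Let $0<n'\le n$ and $0<W'\le W$, and set
\begin{equation}
\label{eq:params}
H=\floor{\log n'+b},\qquad \theta=2^{H+1-a}/W'.
\end{equation}
An element $e_i$ is represented by a \emph{run} that consists of $r_i$ items, a marked item with key $e_i$, and $r_i$ more items. Here $r_i$ is any nonnegative integer with $r_i\ge\theta w_i-1$. If $r_i>0$, the first item of the run is also marked. It gets a formal key $e_i^-$ just below $e_i$, so that the test $x\le e_i^-$ means $x<e_i$. All other items of the run are unmarked. The list consists of the runs in order, followed by a marked sentinel with key $+\infty$. Every run starts with a marked item, which will allow us to insert new elements later.

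The trie of \emph{any} $H$-labeling of this list is $(a,b)$-bounded. Indeed, by Fact~\ref{fact:depth} its height is at most $H\le\log n+b$, and
\[
d_i\le H+1-\log(r_i+1)\le H+1-\log(\theta w_i)=\log(W'/w_i)+a\le\log(W/w_i)+a .
\]

It remains to see that the list fits. The smallest allowed $r_i$ is less than $\theta w_i$, so with this choice the list has at most $1+n+2\theta W$ items. By~\eqref{eq:params} we have $n'<2^{1-b}2^H$ and $2\theta W'=2^{2-a}2^H$. Hence
\begin{equation}
\label{eq:length}
n'+2\theta W'<\kappa 2^H .
\end{equation}
If $\kappa\le1$, we take $n'=n$ and $W'=W$. The list then has at most $2^H$ items, and we can label them consecutively.

\begin{lemma}
\label{lem:static}
If $\kappa\le1$, an $(a,b)$-bounded tree exists for all weights.
\end{lemma}

When $\kappa<1$, a constant fraction of the labels is unused. The next two sections show that this is enough room to insert items in constant time.

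\section{Labelings with Few Moves}
\label{sec:moves}
Let $1/\eps\ge2$ be an integer. The list starts with at most $(1-\eps)2^H$ items and receives at most $\eps2^{H-1}$ insertions, each directly before an existing item. By adding unmarked items we may assume that it starts with at least $2^{H-1}$ items.

We keep free cells at every scale. Those of scale $j$ make up a fraction of order $\eps/j^2$ of the space, and these fractions have a small sum. The difficulty is that one insertion can pay for work at only a constant number of scales. We therefore arrange the items in a hierarchy of groups, in which each group reports to its parent only every second event that it sees. The parent provides space only for what has been reported, and the group covers the rest from its own reserve. The hierarchy is a weight-balanced B-tree~\cite{AV03}. A counter is used for a related scheduling purpose by Brodal~\cite{Bro98}.

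\paragraph*{Groups and Cells.}
Put
\[
s_j=\frac{1000}{\eps}(j+1)^2\,4^j,\qquad \lambda_j=1+\frac{\eps j}{2(j+1)},
\]
and let $L\ge0$ be least with $5s_L\ge2^H$. Note that $s_{j+1}\ge4s_j$, $\lambda_j\le1+\eps/2\le5/4$, and $4^L\le2^H$. The children of a level-$0$ group are consecutive items. For $j\ge1$, the children of a level-$j$ group are consecutive groups of level $j-1$. There is a single group of level $L$, the root.

A level-$j$ group $v$ has a \emph{load} $\omega(v)$ and a \emph{reported load} $\rho(v)$. An item has reported load $1$. We maintain
\[
\omega(v)=\sum_{x\text{ child of }v}\rho(x),\qquad \omega(v)-\rho(v)\in\{0,2^j\}.
\]
In particular, $\omega(v)$ is at most the number of items below $v$.

The group $v$ owns some cells of length $4^j$, not necessarily adjacent. The root owns all cells of length $4^L$. For $j\ge1$ the \emph{slots} of $v$ are the quarters of its cells, and every cell of a child of $v$ is a slot of $v$. For $j=0$ the slots are the cells themselves, and each item owns one slot, its label. All slots of a child precede all slots of the next child. When a cell is moved, all cells nested in it move with it. Define
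\[
\need(v)=\lambda_j\omega(v)/4^j,\qquad \quota(v)=\floor{\need(v)}+100 .
\]
The quota of an item is $1$. The \emph{surplus} of $v$ is the number of cells it owns minus $\need(v)$. A group may also have been \emph{promised} some cells that it does not own yet. We will maintain three invariants.
\begin{itemize}
\item[(I1)] A level-$j$ group has load at most $5s_j$. Unless it is the root, it has load at least $s_j$.
\item[(I2)] Every group has nonnegative surplus.
\item[(I3)] A group $v$ other than the root owns or has been promised at most $\quota(v)$ cells in total.
\end{itemize}

Let $x$ be a child of a level-$j$ group, $j\ge1$. By (I1) we have $\rho(x)\ge s_{j-1}/2$. Also $\lambda_j-\lambda_{j-1}\ge\eps/(4j^2)$, so $(\lambda_j-\lambda_{j-1})\rho(x)\ge125\cdot4^{j-1}$. Since $\omega(x)\le\rho(x)+2^{j-1}$, we get
\begin{equation}
\label{eq:fit}
4^{j-1}\quota(x)\le\lambda_{j-1}\rho(x)+102\cdot4^{j-1}\le\lambda_j\rho(x).
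\end{equation}
Thus children with total reported load $y$ can all receive their quotas from the slots of $\lambda_jy/4^j$ cells. This is also true for $j=0$, since $\lambda_0=1$.

Initially we form the groups bottom-up, with $\rho=\omega$. On a level $j<L$ we close a group as soon as its load reaches $s_j$, and add any remainder to the last group. The list has at least $2^{H-1}>s_j$ items, so by induction all these loads lie between $s_j$ and $3s_j$. The root always has
\begin{equation}
\label{eq:root}
4^L\need(\text{root})\le(1+\eps/2)(1-\eps/2)2^H\le2^H .
\end{equation}
By~\eqref{eq:fit} and~\eqref{eq:root} we can then distribute cells top-down, giving every child exactly its quota.

\paragraph*{Insertions.}
A new item joins the level-$0$ group of its successor, and this group gets a \emph{tick}. A tick at a level-$j$ group $v$ adds $2^j$ to $\omega(v)$. If now $\omega(v)-\rho(v)=2^{j+1}$, we set $\rho(v)=\omega(v)$ and tick the parent of $v$, if there is one. Otherwise the chain of ticks stops, and $v$ earns a \emph{service}. Every second tick at a group earns it a service, and every insertion produces at most one service.

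After the counters have been updated, (I2) shows that the level-$0$ group has a free slot. We shift items toward that slot and give the new item its label. This takes $O(s_0)=O(1/\eps)$ moves. Then we perform the service.

\paragraph*{Rounds.}
The services of a level-$j$ group $v$ are divided into \emph{rounds} of $2^j$ services. In the first service of a round we make a \emph{plan}.
\begin{itemize}
\item If $v$ is the root or $\omega(v)<4s_j$, we assign to the children, from left to right, consecutive ranges of slots whose sizes are their quotas.
\item Otherwise we plan a split. We cut the children into a prefix and a suffix whose total reported loads differ by at most $5s_j/4$. This is possible because no child reports more than $5s_j/4$. If the prefix has reported load $y$, it gets the first $\floor{\lambda_jy/4^j}+30$ cells of $v$, and the suffix gets the others. Each part is laid out in its own cells as in the first case.
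\end{itemize}
By~\eqref{eq:fit}, the first kind of plan is feasible if the surplus of $v$ is nonnegative, and the second if the surplus is at least $30$. The cells that a child already owns are assigned, in order, to the first slots of its range; they fit by (I3). The remaining slots of the range are promised to it.

Each cell now moves at most once, directly to its assigned slot. We first treat the cells that go left, from left to right, and then the cells that go right, from right to left. In this order a cell passes only over free slots of $v$. No label between two consecutive cells of $v$ is in use, so all these moves are allowed. We spread them evenly over the services of the round.

At the end of the round the children receive the slots promised to them, as new empty cells. If a split was planned, we replace $v$ by a group $v_1$ for the prefix and a group $v_2$ for the suffix. At this moment $\omega(v)-\rho(v)=2^j$. We set $\rho(v_1)=\omega(v_1)$ and $\rho(v_2)=\omega(v_2)-2^j$, so the load of the parent does not change. Cells that $v$ acquired during the round, or that are still promised to it, go to $v_2$.

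Rounds of different groups do not interfere. A plan refers to the slots of $v$ by their ranks. These ranks do not change when cells of $v$ are moved, or when $v$ acquires new cells, which are always added on the right. If a child splits during the round, its cells keep their assigned slots, both halves stay on the same side of the cut, and the promised slots follow the cells of the right half. A round on level $0$ is a single service, so no item arrives during it.

\begin{lemma}
\label{lem:inv}
Invariants {\rm(I1)--(I3)} always hold, and every plan is feasible.
\end{lemma}
\begin{proof}
We use induction on time. The root satisfies (I1) by the choice of $L$ and (I2) by~\eqref{eq:root}, so we consider the other groups.

An \emph{epoch} of a level-$j$ group $v$ lasts from its creation, or from the end of one of its rounds, to the end of its next round. It contains at most $2^{j+1}$ ticks at $v$. So in one epoch $\omega(v)$ grows by at most $2\cdot4^j$, and $\need(v)$ grows by at most $3$. In the same period, the reported load of a child group $x$ grows by at most $8\cdot4^{j-1}$. Hence $\omega(x)$ grows by at most $9\cdot4^{j-1}$, and $\need(x)$ by at most $12$.

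\emph{Invariant} (I1). Loads never decrease. If a group has load less than $4s_j$ when it is created or makes a plan, its load is less than $4s_j+4\cdot4^j\le5s_j$ until the end of the next round to be planned. That round either splits the group or starts with load less than $4s_j$ again. The two groups created by a split have loads at least $(4-\frac54)s_j/2>s_j$ and at most $(5+\frac54)s_j/2+2\cdot4^j<3.5s_j$.

\emph{Invariant} (I2). Call a group \emph{settled} if it is an initial group, or if it has existed throughout a complete round of its parent. Consider a settled group at the moment when the last completed round of its parent was planned, or at the start if there is no such round. Its quota then exceeded its need by more than $99$, and it now owns that many cells. Since that moment, at most two epochs of the parent have been in progress. So a settled group has surplus more than $99-24=75$.

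A level-$j$ group created by a split becomes settled at the latest when the second epoch of its parent ends, counting the current one. Until then its load stays below $3.5s_j+18\cdot4^j<4s_j$, so it plans no split. Hence only settled groups plan splits, and these plans are feasible. When a split is planned, the prefix has surplus more than $29$ and the suffix more than $45$. Each loses at most $3$ before the split takes place, and at most $24$ more before it is settled. Both surpluses remain positive.

\emph{Invariant} (I3). Quotas never decrease, and a plan gives each child exactly its quota. After a split of $v$, the group $v_1$ has at most $\need(v_1)+30$ cells and no promised ones. It has at least $\need(v_1)$ cells, so $v_2$ owns or has been promised at most $\need(v)+100-\need(v_1)=\need(v_2)+100$.
\end{proof}

By (I1), (I3) and the choice of $L$, a level-$j$ group has $O((j+1)^2/\eps)$ slots. This bounds the number of moves in a round. A service therefore makes $O(1+(j+1)^2/(2^j\eps))=O(1/\eps)$ moves.

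Labels are not stored explicitly. Every cell stores the cell of the next level that contains it and its position there, so an address is computed in $O(H)$ time. For fixed $\eps$, a chain of ticks, a plan, a split, and the trie update for a move each take $O(H^2)$ time. There are at most $2^H/4^j$ cells on level $j$, so the space and the construction time are $O(2^H)$. Marks play no role in the choice of moves. With Fact~\ref{fact:move} we obtain the following.

\begin{lemma}
\label{lem:moves}
For a list that starts with at most $(1-\eps)2^H$ items, an $H$-labeling can be maintained under $\eps2^{H-1}$ insertions with $O(1/\eps)$ moves per insertion in the worst case. For fixed $\eps$, the structure and its trie are built in $O(2^H)$ time and use $O(2^H)$ space. Inserting, marking or unmarking an item takes $O(H^2)$ time and changes $O(1)$ records of the trie.
\end{lemma}

\section{Faster Updates}
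\label{sec:faster}
The structure of Lemma~\ref{lem:moves} changes few records, but it takes too long to decide which ones. We reduce this time by two levels of bucketing, in the manner of~\cite{DS87,LO88}, followed by table look-up as in~\cite{GT85}. Some care is needed because we cannot afford to add even one bit to the labels.

In the \emph{list problem} we must maintain the trie of some $H$-labeling under insertions. A new item is placed directly before a given item, and it may be marked only if that item is marked. After every operation a copy of the root record must be available at a fixed address, the \emph{header}. We say that the problem is \emph{solvable in time $t(H)$} if for every fixed $\eps>0$ there is a $\delta>0$ with the following property for all large $H$. From a list of at most $(1-\eps)2^H$ items we can build, in $O(2^H)$ time, a structure that supports $\delta2^H$ insertions in $O(t(H))$ worst-case time each and uses $O(2^H)$ space. We may assume that $1/\eps\ge2$ is an integer. By Lemma~\ref{lem:moves}, the problem is solvable in time $H^2$.

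\begin{lemma}
\label{lem:compose}
Let $h=\ceil{4\log H}$. If the list problem is solvable in time $t(H)\ge1$, then it is solvable in time $t(h)$. The new solution uses the old one only with labels of length $h$.
\end{lemma}
\begin{proof}
We divide the list into \emph{blocks}. Initially every block except the last has $\floor{(1-\eps/2)2^h}$ items. Each block is kept by the given solution with parameters $h$ and $\eps/2$; let $\delta'\le 1$ be the corresponding constant. A new item joins the block of its successor.

The blocks are the items of a \emph{top list}. We maintain it by Lemma~\ref{lem:moves}, with label length $H-h$ and parameter $\eps/2$. Since $1-\eps<(1-\eps/2)^2$, there are initially at most $(1-\eps/2)2^{H-h}$ blocks when $H$ is large. A block is marked if it contains a marked item, and its key is then its largest key. By the rule for inserting marked items, neither the mark nor the key of a block changes during its life.

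Concatenating the label of a block with the labels inside it gives an $H$-labeling. The trie of this labeling is the top trie with every leaf replaced by the trie of its block. We store it as a \emph{public} copy of the top trie, in which pointers to leaves are replaced by pointers to the headers of the blocks. An insertion into a block does not affect this copy. We refresh the header of the whole structure at the end of each operation.

\emph{Splitting blocks.} Let $D=\floor{\delta'2^h/5}=\Theta(H^4)$. The \emph{age} of a block is the number of insertions it has received since it came into use. At age $D$ we start to build structures for the left and right halves of its current contents. Each half has at most $2^{h-1}$ items. Later insertions are recognized by time stamps and kept in a log. With $O(1)$ steps per insertion into the block, the two structures are finished by age $3D/2$. We then replay three logged insertions per new one, and catch up by age $2D$. From then on the block is \emph{waiting}, and each insertion is applied both to it and to the appropriate half. We show below that it is replaced by its halves before age $3D$. Every block structure thus receives at most $2D$ insertions before it comes into use and at most $3D$ afterwards, and $5D\le\delta'2^h$.

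Replacing a block takes at most four operations on the top list: unmark the block, insert an item before it, and mark those of the two halves that contain marked items. A single background process does this, making $O(1)$ steps per insertion into the whole list. It works in periods of $R=\Theta(H^2)$ insertions. At the start of a period it selects a waiting block of largest age, if there is one. During the period it performs the operations on the top structure and notes the $O(1)$ records that change. The public copy and the old block remain in use meanwhile. At the end of the period it applies these changes to the public copy, and the halves come into use, all in $O(1)$ time.

Every item has references to its place in at most two block structures, and every block structure has a flag that says whether it is in use. So the replacement does not have to visit the items. Waiting blocks are kept in buckets by age, with the nonempty buckets linked in order. Ages grow in unit steps, so this takes $O(1)$ time per insertion and per selection.

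\emph{Analysis.} Give each block a variable, equal to its age minus $2D$ while it is waiting and not yet selected, and zero otherwise. Fewer than $2^H$ blocks are ever created. By Fact~\ref{fact:zero} all variables are $O(RH)$, and a selected block receives at most $R$ more insertions. As $RH=O(H^3)$, every block is replaced before age $3D$ when $H$ is large.

Each insertion increases the age of one block in use, and a block is replaced only at age $2D$ or more. Put $\delta=\eps\delta'/20$. Since $D\ge\delta'2^h/10$, a total of $\delta2^H$ insertions cause at most $\delta2^H/(2D)\le\eps2^{H-h}/4$ replacements. The top list supports this many insertions. All the block structures ever built occupy $O(2^H)$ space together.
\end{proof}

\subsection{Constant Time}
We apply Lemma~\ref{lem:compose} twice, starting from Lemma~\ref{lem:moves}. Apart from $O(1)$ steps, an insertion now consists of $O(1)$ insertions into innermost structures. These all have the same parameters, and their label length $g$ satisfies $2^g=O(\log^4H)$. We replace them by a table.

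The algorithm of Lemma~\ref{lem:moves} is deterministic, and it copies keys without examining them. Name the items of an innermost structure by their order of arrival, and its records by their order of creation. In terms of these names, its trie is determined by its \emph{history}. This consists of the initial pattern of marks and, for each insertion so far, the name of the successor and the mark of the new item. There are $2^{O(g2^g)}$ histories.

The table has one entry per history. An entry lists the $O(1)$ records changed by the last insertion, with their new contents, and has an array of pointers to the histories that extend it by one insertion. An entry for an initial pattern describes the whole initial trie. The table is shared by all innermost structures, and is computed in $2^{O(g2^g)}=o(2^H)$ time during the construction.

An innermost structure now consists of its trie, a pointer to its current history, and arrays that translate names into items and records. It is built in $O(2^g)$ time. An insertion follows one pointer in the table and rewrites $O(1)$ records of the trie.

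\begin{theorem}
\label{thm:list}
The list problem is solvable in constant time.
\end{theorem}

\section{Dynamic Trees with Optimal Additive Error}
\label{sec:dynamic}
Let $\kappa<1$. After decreasing $a$ and $b$ slightly, we may assume that $2^a$ and $2^b$ are rational, so that all parameters can be computed exactly. Choose $\eps>0$ with $\kappa\le1-2\eps$, and let $\delta$ be the constant given by Theorem~\ref{thm:list}. Let $\gamma\le 1/2$ be a sufficiently small positive rational constant.

An element whose weight falls to zero is flagged as absent, but keeps its run for a while. We call it a \emph{ghost} and do not count it in $n$. Inserting it again just increases its weight.

\paragraph*{Generations.}
A \emph{generation} is built for a state with $n_0$ elements, total weight $W_0\ge n_0$ and at most $\gamma n_0$ ghosts. It has to support the next $\gamma n_0$ operations. Throughout these operations $n\ge n'=(1-\gamma)n_0$ and $W\ge W'=(1-\gamma)W_0$. We define $H$ and $\theta$ from $n'$ and $W'$ by~\eqref{eq:params}. Then $2^H=\Theta(n_0)$ and $\theta\le2^{b+1-a}$, with constants that do not depend on $\gamma$.

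We form the list of Section~\ref{sec:static} with the smallest allowed $r_i$; a ghost has a run of one item. By~\eqref{eq:length} the list has at most
\[
1+\gamma n_0+\frac{\kappa2^H}{1-\gamma}\le(1-\eps)2^H
\]
items, if $\gamma$ is small and $n_0$ is large. We store it by Theorem~\ref{thm:list}. Every element has pointers to its neighbors, to the first item of its run, and to the item with its key.

The search for a new element ends at a leaf that belongs to the run of its successor, or at the sentinel. We insert a marked item directly before the first item of that run, or before the sentinel, and set the new $r_i$ to $0$. After an insertion or an access, we increase $r_i$ until $r_i\ge\theta w_i-1$. One increase inserts two items. The first goes directly before the item with key $e_i$, and is marked with key $e_i^-$ if $r_i$ was zero. The second is unmarked and goes directly before the next run or the sentinel. A decrement changes only the stored weight.

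Marked items are inserted only before marked items, as required. An operation inserts at most $1+2\ceil{\theta}$ items, so it takes $O(1)$ time. For small $\gamma$ the generation receives at most $\delta2^H$ items in all. By Section~\ref{sec:static}, its trie is $(a,b)$-bounded at all times.

\paragraph*{Rebuilding.}
We replace generations by global rebuilding~\cite{Ove83}. A phase that starts with $n_0$ elements lasts for $\floor{\gamma n_0/3}$ operations. During its first half we build a new generation for the state at the start of the phase. To do so we skip elements inserted since then, save the old value of a weight when it first changes, and keep a log of the operations. During the second half we replay the log, three operations at a time. This takes $O(1)$ time per operation. The new generation is in use during the following phase, so it processes at most $\gamma n_0$ operations in total.

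When collecting the elements for the new generation, we scan from right to left and drop every ghost whose right neighbor was kept. The sentinel is always kept. At least half of the ghosts disappear. If a phase starts with at most $\gamma n_0$ ghosts, the next one thus starts with at most $\gamma n_0/2+\gamma n_0/3$. This is at most $\gamma$ times the number of elements at that time, which is at least $5n_0/6$.

No two consecutive elements of the old generation are missing from the new one, and later operations preserve this. With each logged operation we record the two elements, counting the sentinel, that follow its key in the old generation. One of them is present in the new generation when the operation is replayed, and the first such one is the successor there. This locates an insertion, or the return of a dropped ghost, without comparing keys.

If a phase would start with fewer elements than a suitable constant, we instead rebuild the tree by Lemma~\ref{lem:static} after every operation. When $n$ reaches that constant, we build a generation at once and resume the phases. All of this takes $O(1)$ time. At most two generations exist at any moment, and each has size $O(n)$.

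\begin{theorem}
\label{thm:main}
Let $2^{2-a}+2^{1-b}<1$. There is a binary search tree in which every element $e_i$ has depth at most $\min(\log(W/w_i)+a,\ \log n+b)$, and which supports accesses, insertions and decrements with $O(1)$ worst-case update time. It uses $O(n)$ space, its height is at most $\log n+b$, and its updates compare no keys.
\end{theorem}

The look-up table affects only the time bound. Without it, $f$ applications of Lemma~\ref{lem:compose} give update time $O(\log^{(f)}n)$ for any fixed $f$, with the same $a$ and $b$.

\section{Lower Bounds}
\label{sec:lower}
Let $d$ be a large integer, and put
\[
H=2d,\qquad m=\floor{2^{d+1-a}}-1,\qquad n=\ceil{2^{H+1-b}}-1 .
\]
Consider $n$ elements, of which the first $2m$ alternate between weight $1$ and weight $n$, starting with weight $1$. Those of weight $n$ are \emph{heavy}. The other $n-2m$ elements have weight $1$ and form the \emph{tail}. We have $W<(m+1)n\le2^{d+1-a}n$ and $\log n+b<H+1$. So in an $(a,b)$-bounded tree the heavy elements have depth at most $d$, and all elements have depth at most $H$.

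The path to a leaf of depth $t\le H$ defines a cell of length $2^{H-t}$. The cells of the elements are disjoint and in order. Each heavy element covers at least one whole cell of length $2^d$, and the element before it meets another such cell. These $2m$ cells are distinct. The tail therefore lies within the last $2^H-2m2^d$ labels, and the number of these labels that it does not need is
\begin{equation}
\label{eq:q}
q=2^H-2m2^d-(n-2m)=(1-\kappa)2^H+O(2^d).
\end{equation}
If $\kappa>1$, then $q<0$ for large $d$, so no $(a,b)$-bounded tree exists. If $a<2$, then already $2m>2^d$, so the depth bound fails even without a bound on the height.

If $\kappa=1$, then $1\le q=O(\sqrt n)$, and the tail must be stored in an almost perfect tree. Fagerberg~\cite{Fag96} proved that such trees are expensive to maintain. We need a form of this fact that allows the algorithm to prepare subtrees in advance and to link them in later, as our own algorithm does. So we count only writes to records. The algorithm is deterministic, may compute for free, and may keep any number of records that are not reachable from the root. As always, a test can mention only an element that has already been inserted. Keys are rational numbers.

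\begin{lemma}
\label{lem:writes}
Let $\kappa=1$ and let $d$ be large. For every algorithm that maintains an $(a,b)$-bounded tree, there is a sequence of accesses and insertions on $n$ elements in which some operation writes more than $\frac1{100}\log n$ records.
\end{lemma}
\begin{proof}
Suppose that every operation writes at most $K=\floor{\frac1{100}\log n}$ records. Put
\[
k=2q(16K+1)2^{16K},\qquad N=n-2m-k .
\]
Since $2^{16K}\le n^{0.16}$, we have $k=o(n)$ and $N=\Theta(n)$. We first insert the $2m$ alternating elements and give them their weights. Then we insert $N$ tail elements, which we call \emph{old} and number $1,\ldots,N$ from left to right. We choose the last $k$ insertions after inspecting the memory at this moment.

\emph{Few subtrees are prepared.} For $h\ge1$, call $i$ \emph{$h$-prepared} if some record in memory is the root of a perfect search tree of height $h$ whose leaves hold the old elements $i,\ldots,i+2^h-1$. The test in such a record mentions an old element, so the record was written during the last $N$ operations. A record accounts for at most one pair $(h,i)$. There are thus at most $KN$ such pairs. We fix an $h\le16K$ for which at most $N/16$ indices are $h$-prepared, and call these indices prepared.

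Let $p=\floor{N/(4q(h+1)2^h)}$, so that $p=\Omega(n^{0.34}/\log n)$. From the old elements we cut $4q(h+1)$ disjoint \emph{segments} of $p2^h$ consecutive elements. Together they contain at least $N/2$ elements. A residue $r$ modulo $2^h$ is \emph{cheap} for a segment if at least $p/2$ of the $p$ indices $i\equiv r$ in the segment are prepared. A segment is \emph{poor} if at most half of the residues are cheap for it. If a segment is not poor, more than a quarter of its indices are prepared. So at least half of the segments are poor. From these we form, from left to right, $2q$ \emph{batches} of $h+1$ poor segments each.

\emph{Choosing the insertions.} In a batch $S_0,\ldots,S_h$ we insert $k_t<2^h$ new elements directly before $S_t$. Say that a residue $y$ modulo $2^h$ \emph{survives} $S_t$ if $-(y+k_0+\cdots+k_t)$ is cheap for $S_t$. If $k_t$ is chosen uniformly at random, each $y$ survives $S_t$ with probability at most $1/2$. So we can choose $k_0,\ldots,k_h$ in turn, each time at least halving the number of residues that have survived all segments so far. No residue survives the whole batch. All batches together use at most $k$ insertions, and we make the remaining ones at the right end of the tail. The weights are now those considered in~\eqref{eq:q}.

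\emph{Counting writes.} Identify a tail element with the first label of its cell in the final tree. Exactly $q$ of the last $2^H-2m2^d$ labels are not used in this way. The batches span disjoint ranges of labels. So in at least $q$ batches, all elements from the start of $S_0$ to the end of $S_h$ have depth $H$ and consecutive labels.

In such a batch there is an integer $y$ such that, for every $t$, each old element $i\in S_t$ has label $i+y+k_0+\cdots+k_t$. Take a segment $S_t$ that $y$ does not survive. It has $p$ elements whose labels are divisible by $2^h$, and more than $p/2$ of them are not prepared. Each of these, except possibly the last, is the first leaf of a perfect subtree of height $h$ with all its leaves in $S_t$. Such a subtree did not exist when we inspected the memory, so one of its records was written during the last $k$ operations. The subtrees are disjoint, and therefore
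\[
q(p/2-1)\le Kk=O(q\,n^{0.16}\log^2n).
\]
This contradicts $p=\Omega(n^{0.34}/\log n)$.
\end{proof}

\begin{theorem}
\label{thm:lower}
If $2^{2-a}+2^{1-b}>1$, there are weights for which no $(a,b)$-bounded tree exists. If $2^{2-a}+2^{1-b}=1$, every deterministic algorithm that maintains an $(a,b)$-bounded tree under accesses and insertions has worst-case update time $\Omega(\log n)$.
\end{theorem}

\section{Appendix}
\subsection{Total Access Cost}
The following bound sharpens the argument of~\cite[Lemma 1]{GILMN18}.

\begin{lemma}
Start the tree of Theorem~\ref{thm:main} empty, and perform $W$ accesses and insertions, each preceded by a search. If the final weights are $w_1,\ldots,w_n$ and their entropy is $\cH$, then the searches pass through at most
\[
W(\cH+a)+n\log(W/n)+bn
\]
internal nodes in total.
\end{lemma}
\begin{proof}
If operation $t$ accesses an element of current weight $k\ge1$, its search costs at most $\log(t/k)+a$. If it is an insertion, its search costs at most the height, which is at most $\log t+b$. The total is therefore at most
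\[
\log\frac{W!}{\prod_i(w_i-1)!}+aW+bn=\log\frac{W!}{\prod_i w_i!}+\sum_i\log w_i+aW+bn .
\]
The multinomial coefficient is at most $2^{W\cH}$, and $\sum_i\log w_i\le n\log(W/n)$ by concavity.
\end{proof}

\end{document}
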